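# Exponential Growth of the Generalized Persistence Diagram: A Short Proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kim, Kim and Lee proved that the Generalized Persistence Diagram (GPD) of a $d$-parameter simplicial filtration, $d\ge 2$, is not bounded in size by any polynomial in the number of simplices. We give a short proof of their theorem that treats all $d\geq 2$ and all homology degrees at once. Take a triangulated sphere, let its $n$ facets be born at $n$ pairwise incomparable points, and let all other simplices be born at the origin. The binomial theorem then yields the entire GPD, which has at least $2^n-n-1$ intervals in its support. Since the filtration has $O(n)$ simplices, each born only once, the growth is exponential. The same example covers sublevel and degree bifiltrations of finite metric spaces.

## 1 Introduction

**Multi-parameter persistent homology and the GPD.** The persistence diagram records the homology of a one-parameter filtration without loss. With two or more parameters, no discrete invariant can do so [5]. Building on work of Patel [14], Kim and Mémoli [12] introduced a partial substitute. Their Generalized Rank Invariant (GRI) counts the homology classes that persist across each interval of the parameter space. Its Möbius inversion, the GPD, assigns a signed multiplicity to each interval.

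**Size of the GPD.** Let $K$ be a finite simplicial complex. A **finite filtration** $\mathcal F$ of $K$ over $\mathbb R^d$ is an increasing family of subcomplexes $\mathcal F_x$ in which each simplex has a finite nonempty set of **birth indices**: the simplex lies in $\mathcal F_x$ exactly when one of these is $\le x$. The filtration is **1-critical** if each simplex has a single birth index. We write $\mathrm{dgm}_m(\mathcal F)$ for the GPD of $\mathrm H_m(\mathcal F;\mathbb F)$. Its **size** $\|\mathrm{dgm}_m(\mathcal F)\|$ is the number of intervals on which it is nonzero. For $d=1$ the size is at most the number $N$ of simplices, which prompted the following question in [11].

> **Question.** For fixed $d\ge2$ and $m\ge 0$, is $\|\mathrm{dgm}_m(\mathcal F)\|$ bounded by a polynomial in $N$?

**The known proof.** Kim, Kim and Lee [11] showed that the answer is no, and theirs is the only proof we know of. It treats three cases in turn: $d=2$ with $m=0$, then $d=2$ with $m\geq1$, then $d>2$. It relies on four earlier results:

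- a reduction from $\mathbb R^d$ to a finite grid [6];
- the computation of limits and colimits along fences [9];
- a formula for the Möbius function of the poset of intervals of a planar grid [2];
- the behavior of generalized ranks under lattice morphisms [4].

**Our contributions.**

1. We reprove the theorem of [11] without case distinctions and without any of these four results (Theorem 3). The argument uses the definition of the GPD, the homology of a sphere, and the binomial theorem.

2. The conclusion is stronger. The filtrations in [11] reach size at least $2^{n+1}-1$ with quadratically many birth indices. Ours are 1-critical with $O(n)$ simplices, and we determine their GPDs exactly. This gives the exponential lower bound for the GPD conjectured by Bauer, Brüstle and Scoccola [3].

3. The same example reproves the theorems of [11] on sublevel and degree bifiltrations, and extends them from degree $1$ to all positive degrees (Theorems 6 and 7).

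The idea is that deleting $\ell$ open facets from an $(m+1)$-sphere raises its $m$-th Betti number by
$$
\max(\ell-1,0)=\sum_{j=2}^{\ell}(-1)^j\binom{\ell}{j}. \tag{1}
$$
This identity is the expansion of $(1-1)^\ell=0$ for $\ell\geq1$, and it is trivial for $\ell=0$. Its right side has one term for each set of at least two deleted facets. Each such set will contribute an interval to the GPD.

**Other related works.** We take from [11] the strategy of using an antichain to produce a Boolean family of intervals with alternating signs. That paper in turn credits techniques from [6, Theorem B]. In [11], a generator is omitted at each point of the antichain and limits are computed. We instead impose a relation at each point, so that the rank is simply the dimension of a quotient space. Modules with all generators in one degree and relations along an antichain already appear in the work of Carlsson and Zomorodian [5].

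Clause, Kim and Mémoli [7] recently showed that the GPD of a finitely presentable $\mathbb R^d$-module can fail to exist when $d>2$, correcting an earlier statement in the literature. Our proof needs no existence theorem, because it exhibits the GPD.

**Organization.** Section 2 gives the definitions, and Section 3 contains the complete proof of the main theorem. Section 4 treats metric spaces, and Section 5 closes with some remarks.

## 2 Preliminaries

**Persistence modules and intervals.** Fix a field $\mathbb F$ and a poset $P$. We give $\mathbb R^d$ the coordinatewise order. A **$P$-module** is a functor $M$ from $P$ to finite-dimensional $\mathbb F$-vector spaces.

**Definition 1.** An **interval** of $P$ is a nonempty subset $I$ that is

- *convex*: if $x\le y\le z$ and $x,z\in I$, then $y\in I$; and
- *connected*: any two points of $I$ are joined by a finite sequence in $I$ whose consecutive terms are comparable.

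The set of intervals is denoted by $\mathrm{Int}(P)$.

**Generalized Rank Invariant and Generalized Persistence Diagram.** The limit of $M|_I$ is the space of **sections**, that is, of families $(v_x)_{x\in I}$ with $v_x\in M(x)$ and $M(x\le y)v_x=v_y$. A **cocone** is a family of linear maps $g_x:M(x)\to C$, $x\in I$, with $g_y\circ M(x\le y)=g_x$. The colimit of $M|_I$ is the universal cocone $(i_x)_{x\in I}$. The limit-to-colimit map $\psi_I$ sends a section $(v_x)$ to $i_x(v_x)$, which is independent of $x$ because $I$ is connected.

**Definition 2** ([6, 12]). The **GRI** of $M$ is $\mathrm{rk}_M(I):=\operatorname{rank}\psi_I$. The **GPD** of $M$, when it exists, is the function $\mathrm{dgm}_M:\mathrm{Int}(P)\to\mathbb Z$ such that
$$
\mathrm{rk}_M(I)=\sum_{J\supseteq I}\mathrm{dgm}_M(J)\qquad\text{for all } I\in\mathrm{Int}(P), \tag{2}
$$
where each sum has finitely many nonzero terms.

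There is at most one such function. Indeed, suppose the difference $h$ of two solutions is nonzero at $I$. Choose $J$ maximal among the finitely many intervals containing $I$ on which $h$ is nonzero. Then $0=\sum_{J'\supseteq J}h(J')=h(J)$, a contradiction.

## 3 Exponential Growth of the GPD

**Theorem 3** (Exponential growth of the GPD). *Let $d\ge2$ and $m\ge0$. For infinitely many $n$, there is a 1-critical filtration $\mathcal F$ over $\mathbb R^d$ with $N\le 2^{m+2}n$ simplices whose $m$-th GPD exists and satisfies*
$$\|\mathrm{dgm}_m(\mathcal F)\|\ge 2^n-n-1.$$
*In particular, there is no $k$ such that $\|\mathrm{dgm}_m(\mathcal F)\|\in O(N^k)$ for all finite filtrations $\mathcal F$ over $\mathbb R^d$, whether $N$ counts simplices or birth indices.*

*Proof.* Let $K$ be a triangulated $(m+1)$-sphere with facets $\sigma_1,\dots,\sigma_n$. For $m=0$, this is an $n$-gon. For any $m$, arbitrarily large $n$ arise from the boundary of an $(m+2)$-simplex by repeatedly subdividing a facet at an interior point. Every simplex is a face of a facet, so $N\le 2^{m+2}n$.

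Define $\mathcal F$ by letting $\sigma_i$ be born at
$$p_i:=(i,\;n+1-i,\;0,\dots,0)$$
and every other simplex at the origin. The points $p_i$ are pairwise incomparable nonzero elements of $Q:=\{x\in\mathbb R^d:x\ge0\}$.

Let $M:=\mathrm H_m(\mathcal F;\mathbb F)$, and let $Z$ be the space of $m$-cycles of $K$. Then $M$ vanishes outside $Q$, and for $x\in Q$,
$$M(x)=Z/B_x,\qquad B_x:=\operatorname{span}\{\partial\sigma_i: p_i\le x\},$$
with structure maps induced by the identity of $Z$. Put $b:=\dim \mathrm H_m(K;\mathbb F)$, which is $1$ for $m=0$ and $0$ otherwise. For an interval $I\subseteq Q$, let
$$A(I):=\{i: p_i\not\le x\text{ for all }x\in I\}$$
index the facets that are absent throughout $I$.

**Claim 1.** *For every interval $I\subseteq Q$, we have $\mathrm{rk}_M(I)=b+\max(|A(I)|-1,\,0)$.*

*Proof.* A cocone on $M|_I$ amounts to a family of linear maps $Z\to C$, one for each $x\in I$ and vanishing on $B_x$, that agree at comparable points. Since $I$ is connected, this is a single map vanishing on
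$$B_I:=\sum_{x\in I}B_x=\operatorname{span}\{\partial\sigma_i:i\notin A(I)\}.$$
So the colimit is $Z/B_I$. Each $z\in Z$ gives a section $(z+B_x)_{x\in I}$, which $\psi_I$ sends to $z+B_I$. Hence $\psi_I$ is onto, and $\mathrm{rk}_M(I)=\dim Z/B_I$.

If $A(I)=\emptyset$, this dimension is $b$. Orient the facets coherently. The $(m+1)$-cycles of the sphere $K$ are the multiples of $\sum_i\sigma_i$, so up to scaling, $\sum_i\partial\sigma_i=0$ is the only linear relation among the $\partial\sigma_i$. Thus omitting one of these vectors leaves their span unchanged, and each further omission lowers its dimension by one. ◁

For $A\subseteq\{1,\dots,n\}$, let
$$J_A:=\{x\in Q: p_i\not\le x\text{ for all } i\in A\}.$$
This set contains the origin, and whenever it contains $x$, it contains all $y$ with $0\le y\le x$. It is therefore an interval. The $J_A$ are pairwise distinct, because $p_j\in J_A$ if and only if $j\notin A$.

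**Claim 2.** *The GPD of $M$ is the function $f$ given by $f(J_\emptyset)=b$, by $f(J_A)=(-1)^{|A|}$ for $|A|\ge2$, and by $f=0$ on all other intervals.*

*Proof.* We check (2). If $I\not\subseteq Q$, then $M$ vanishes at a point of $I$ and no $J_A$ contains $I$, so both sides are $0$. If $I\subseteq Q$, then $J_A\supseteq I$ if and only if $A\subseteq A(I)$. With $\ell:=|A(I)|$, Equation (1) and Claim 1 give
$$\sum_{J\supseteq I}f(J)=b+\sum_{j=2}^{\ell}(-1)^j\binom{\ell}{j}=b+\max(\ell-1,0)=\mathrm{rk}_M(I).\qquad◁$$

There are $2^n-n-1$ sets $A$ with $|A|\ge2$, so $\|\mathrm{dgm}_m(\mathcal F)\|=2^n-n-1+b$. As $n\to\infty$, this outgrows $(2^{m+2}n)^k$ for every $k$. ∎

**Example 4.** For $m=0$, the $n$-gon has $N=2n$ simplices and a GPD of size exactly $2^n-n$. For the triangle, the GPD is $+1$ on $Q$, $J_{\{1,2\}}$, $J_{\{1,3\}}$ and $J_{\{2,3\}}$, and $-1$ on $J_{\{1,2,3\}}$. These values sum to $3$, the number of components at the origin.

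**Remark 5.** The two claims use nothing about $\mathbb R^d$ beyond the following setting. Let $Q$ be an interval of any poset $P$, with least element $o$, and let $p_1,\dots,p_n\in Q\setminus\{o\}$ be pairwise incomparable. For $x\in Q$, let $K_x$ consist of the $m$-skeleton of $K$ and the facets $\sigma_i$ with $p_i\le x$. Suppose a $P$-module vanishes outside $Q$ and is isomorphic on $Q$ to $x\mapsto \mathrm H_m(K_x;\mathbb F)$. Then the same proof, with $o$ in place of the origin, shows that its GPD exists and has size $2^n-n-1+b$. This covers, for instance, the grid $P=Q=\{0,\dots,n\}^d$.

## 4 Exponential Growth of the GPDs Induced by Finite Metric Spaces

This section is not needed for Theorem 3. Fix $m\ge1$, so that $b=0$, and let $K$, $n$ and $N$ be as above. Implied constants depend on $m$. Set $r_i:=1+i/(n+1)$.

For a finite metric space $X$, the complex $\mathrm{Rips}(X)_r$ is the clique complex of the graph joining points at distance at most $r$. We use three standard facts.

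1. Any symmetric assignment of distances in $[1,2]$ to pairs of distinct points is a metric. For $r<1$ or $r\ge2$, every induced subcomplex of $\mathrm{Rips}(X)_r$ is then empty, discrete or a simplex, and so has $\mathrm H_m=0$.

2. The barycentric subdivision $\operatorname{sd}L$ of a complex $L$ is the clique complex of the graph joining comparable simplices. The isomorphism $\mathrm H_m(\operatorname{sd}L)\cong \mathrm H_m(L)$ is natural with respect to inclusions.

3. Fréchet's map, which sends a point to its vector of distances, embeds $X$ isometrically in $\mathbb R^{|X|}$ with the supremum metric. There, closed balls are boxes, and they have a common point as soon as they meet pairwise. So the Čech complex at radius $r$ is $\mathrm{Rips}(X)_{2r}$ (cf. [10]).

As in [11], the last fact reduces the Čech statements below to the Rips statements. The point sets of [11] lie in $\mathbb R^3$, whereas ours have no bound on the ambient dimension.

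### 4.1 Sublevel-Rips and Sublevel-Čech Bifiltrations

Given $\gamma:X\to\mathbb R$, the **sublevel-Rips bifiltration** assigns to $(s,r)\in\mathbb R\times\mathbb R_{\ge0}$ the subcomplex of $\mathrm{Rips}(X)_r$ induced by the points with $\gamma\le s$. The Čech version is analogous.

**Theorem 6.** *For infinitely many $n$, there are a metric space $X$ with $O(n)$ points and a function $\gamma:X\to\mathbb R$ whose sublevel-Rips and sublevel-Čech bifiltrations have $m$-th GPDs of size $2^n-n-1$.*

*Proof.* Let $X$ be the set of simplices of $K$. Put $\sigma_i$ at distance $r_i$ from each of its proper faces. Put all other comparable pairs at distance $1$, and incomparable pairs at distance $2$. Let $\gamma(\sigma_i)=n+1-i$, and let $\gamma=0$ elsewhere. Take
$$Q=[0,\infty)\times[1,2),\qquad o=(0,1),\qquad p_i=(n+1-i,\;r_i).$$
Outside $Q$, either the complex is empty or Fact 1 applies, so $\mathrm H_m=0$. At $x\in Q$, the complex is $\operatorname{sd}K_x$ together with some isolated vertices, which do not affect $\mathrm H_m$. Now apply Fact 2 and Remark 5. ∎

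### 4.2 Degree-Rips and Degree-Čech Bifiltrations

The **degree-Rips bifiltration** [13] assigns to $(t,r)\in\mathbb Z^{\mathrm{op}}\times\mathbb R_{\ge0}$ the subcomplex of $\mathrm{Rips}(X)_r$ induced by the vertices of degree at least $t$. The Čech version is analogous. The convention of [11] shifts $t$ by one, which does not change the size of the GPD.

**Theorem 7.** *For infinitely many $n$, there is a metric space with $O(n^2)$ points whose degree-Rips and degree-Čech bifiltrations have $m$-th GPDs of size $2^n-n-1$.*

*Proof.* Let $c:=2^{m+2}-2$ be the number of proper faces of a facet, and let $D:=N+n\geq c+n$. Start with the simplices of $K$, putting comparable pairs at distance $1$. Then add new points, called leaves, as follows.

- Give $\sigma_i$ exactly $i$ leaves at distance $r_i$ from it.
- Give each other simplex enough leaves at distance $1$ that exactly $D$ points are at distance $1$ from it.

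All remaining distances are $2$. There are at most $N(D+1)=O(n^2)$ points. Take
$$Q=\{c+1,\dots,D\}\times[1,2),\qquad o=(D,1),\qquad p_i=(c+i,\;r_i).$$
The $p_i$ are pairwise incomparable because the first factor carries the opposite order.

By Fact 1, we need only consider $1\le r<2$. At such a scale, leaves have degree at most $1$, and simplices other than facets have degree $D$. The facet $\sigma_i$ has degree $c+i$ if $r\ge r_i$, and degree $c$ otherwise. So the complex at $x=(t,r)$ is as follows.

- If $t>D$, it is empty.
- If $t\le c$, it is the $(m+1)$-sphere $\operatorname{sd}K$, possibly with pendant edges and isolated vertices, so $\mathrm H_m=0$.
- If $c<t\le D$, it is $\operatorname{sd}K_x$.

Fact 2 and Remark 5 finish the proof. ∎

## 5 Conclusion

A single linear relation among $n$ boundaries born along an antichain is enough to make the GPD exponentially large. This already happens for the connected components of a 1-critical bifiltered cycle graph.

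The method also applies to an arbitrary graph $K$ with edge set $E\neq\emptyset$, filtered in the same way. Let $\kappa(S)$ count the components of the spanning subgraph with edge set $S$. For $m=0$, the first paragraph of the proof of Claim 1 gives $\mathrm{rk}_M(I)=\kappa(E\setminus A(I))$. Using inclusion–exclusion in place of (1), we obtain
$$\mathrm{dgm}_M(J_A)=\sum_{A'\subseteq A}(-1)^{|A\setminus A'|}\,\kappa(E\setminus A').$$
For $A=E$ this is, up to sign, Crapo's beta invariant of the graph [8], the coefficient $t_{1,0}$ of its Tutte polynomial. Computing that coefficient is #P-complete [1]. Hence evaluating the GPD at one given interval is #P-hard, a problem whose complexity is listed as open in [3].

The conjecture in [3] also concerns the spread-Euler characteristic, which we have not addressed. It would also be interesting to know whether sublevel-Rips bifiltrations in a fixed Euclidean space can have GPDs of size $2^{\Omega(|X|)}$.
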